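# The exact range of Birkhoff's ergodic theorem for continuous capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Wu and Zhao proved that a continuous invariant upper probability is ergodic if and only if it satisfies the strong law of large numbers. We determine exactly which continuous invariant capacities satisfy the strong law, assuming no subadditivity and no representation by probabilities. The law holds if and only if the capacity $\mu$ is ergodic and $P\le\mu+\kappa$ for some finitely additive probability $P$ and some $\kappa<1$. For every other ergodic capacity, the averages of some indicator function oscillate between $0$ and $1$ almost surely. This second case occurs: we construct a continuous, subadditive, invariant, ergodic capacity on the dyadic odometer for which even the weak law fails.

## 1. Introduction

Let $(\Omega,\mathcal F)$ be a measurable space and let $\theta:\Omega\to\Omega$ be measurable. Put
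$$\mathcal I=\{B\in\mathcal F:\theta^{-1}B=B\},\qquad S_nf=\frac1n\sum_{k=0}^{n-1}f\circ\theta^k .$$
All functions are real-valued and measurable. A *charge* is a finitely additive probability, and a *probability* is countably additive.

A *capacity* is a monotone map $\mu:\mathcal F\to[0,1]$ with $\mu(\emptyset)=0$ and $\mu(\Omega)=1$. It is *continuous* if $\mu(A_n)\to\mu(A)$ whenever $A_n\uparrow A$ or $A_n\downarrow A$. It is *invariant* if $\mu(\theta^{-1}A)=\mu(A)$ for all $A$. It is an *upper probability* if it is a supremum of charges.

A statement holds *$\mu$-almost surely* (a.s.) if the set $E$ where it holds satisfies $\mu(E)=1$ and $\mu(E^c)=0$. We call $\mu$ *ergodic* if its restriction to $\mathcal I$ is additive and takes only the values $0$ and $1$.

For subadditive $\mu$ these are exactly the notions of [FWZ]. Almost surely then means $\mu(E^c)=0$, and ergodic means that $\mu(B)=0$ or $\mu(B^c)=0$ for every $B\in\mathcal I$. For other capacities the definitions of ergodicity in [CMM] and [FWZ] are weaker than ours. They are covered by Theorem C.

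### Previous results

- Cerreia-Vioglio, Maccheroni and Marinacci [CMM] proved that, under a continuous invariant upper probability, $S_nf$ converges a.s. for bounded $f$.
- Feng, Wu and Zhao [FWZ] proved that such an upper probability is ergodic if and only if all these limits are a.s. constant. This is the theorem we improve.
- Feng, Huang, Liu and Zhao [FHLZ1] identified the constant as $\int f\,dQ$ for a unique ergodic probability $Q$, and allowed $f\in L^1(Q)$.
- Sheng and Song [SS] and Feng, Huang, Liu and Zhao [FHLZ2] showed that a continuous invariant upper probability $V$ with $V(\mathcal I)=\{0,1\}$ has finitely many ergodic components.
- Huang, Liu, Peng and Qu [HLPQ] obtained Birkhoff's theorem for the capacities induced by regular sublinear expectations.

All these theorems concern envelopes of probabilities. Some other parts of the theory, such as the characterization of ergodicity by invariant functions, hold for every continuous subadditive capacity (see [FHLZ1, §2]). To my knowledge, it was not known whether the ergodic theorem holds in that class, and no criterion was known for general continuous capacities.

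### New results

Define
$$\gamma(\mu)=\inf_{P\text{ a charge}}\ \sup_{A\in\mathcal F}\,\bigl(P(A)-\mu(A)\bigr)\in[0,1].$$
This is a form of the least-core value from cooperative game theory. It does not involve $\theta$.

Every upper probability has $\gamma=0$. The condition $\gamma(\mu)<1$ is much weaker. It holds if $\mu$ dominates some nonzero finitely additive measure, and also if $\mu$ is at uniform distance less than $1$ from some upper probability.

**Theorem A.** *Let $\mu$ be any continuous invariant capacity. The following are equivalent.*

*(a) For every bounded $f$ there is a constant $c_f$ such that $S_nf\to c_f$ $\mu$-a.s.*

*(b) $\mu$ is ergodic and $\gamma(\mu)<1$.*

*(c) There is an ergodic invariant probability $Q$ with $Q=\mu$ on $\mathcal I$.*

*In that case $Q$ is unique, and $S_nf\to\int f\,dQ$ $\mu$-a.s. for every $f\in L^1(Q)$.*

*If instead $\mu$ is ergodic and $\gamma(\mu)=1$, then for every $\varepsilon>0$ there is a set $A$ with $\mu(A)\le\varepsilon$ and*
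$$\limsup_n S_n1_A=1,\qquad \liminf_n S_n1_A=0\qquad\mu\text{-a.s.}\tag{1}$$

The next theorem shows that the condition $\gamma(\mu)<1$ cannot be dropped, even for subadditive capacities.

**Theorem B.** *Let $\theta x=x+1$ on the $2$-adic integers. There is a continuous, subadditive, invariant, ergodic Borel capacity $\mu$ with $\gamma(\mu)=1$. Moreover, there are a Borel set $A$ and integers $L_j\uparrow\infty$ such that*
$$S_{L_{2j+1}}1_A\to1\quad\text{and}\quad S_{L_{2j}}1_A\to0\qquad\mu\text{-a.s.}$$
*In particular, $S_n1_A$ does not converge even in capacity.*

Call $E\in\mathcal I$ *negligible* if $\mu(B\cup E)=\mu(B)$ for all $B\in\mathcal I$. This implies $\mu(E)=0$ and $\mu(E^c)=1$. The following theorem extends the finite decomposition of [SS, FHLZ2] to all continuous capacities.

**Theorem C.** *Let $\mu$ be a continuous invariant capacity with $\mu(\mathcal I)=\{0,1\}$. There are a finite partition $\Omega_1,\dots,\Omega_r\in\mathcal I$ and sets $W_i\in\mathcal I$ such that each*
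$$\mu_i(A)=\mu\bigl((A\cap\Omega_i)\cup W_i\bigr)$$
*is a continuous invariant ergodic capacity. An invariant set is negligible if and only if it is null for every $\mu_i$.*

*The averages of every bounded function converge off a negligible set if and only if $\gamma(\mu_i)<1$ for all $i$. The limit of $S_nf$ is then $\sum_i1_{\Omega_i}\int f\,dQ_i$, where $Q_i$ is given by Theorem A for $\mu_i$.*

For suprema of probabilities, continuity means that $V(A_n)\to0$ whenever $A_n\downarrow\emptyset$. This hypothesis can also be weakened.

**Theorem D.** *Let $V$ be an invariant supremum of probabilities such that $\lim_nV(A_n)<1$ whenever $A_n\downarrow\emptyset$. Then ergodicity of $V$ is equivalent to each of (a) and (c).*

The proof of Theorem A uses Banach limits and the Yosida–Hewitt decomposition [YH], which are classical tools for finding invariant measures (see [K]). Theorem B builds on Talagrand's solution of Maharam's problem [T], and we give the construction in full.

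## 2. Proof of Theorem A

For every $f$, the functions $\limsup S_nf$ and $\liminf S_nf$ are $\mathcal I$-measurable. If $\mu$ is continuous and ergodic, then $u=\mu|_{\mathcal I}$ is a countably additive $\{0,1\}$-valued probability. Condition (c) then says that $u$ extends to an invariant probability on $\mathcal F$, since any such extension is ergodic.

**Lemma 1.** *Let $u$ be a $\{0,1\}$-valued probability on $\mathcal I$ that does not extend to an invariant probability on $\mathcal F$. Let $M$ be an invariant charge. Then there is $N\in\mathcal I$ with $u(N)=0$ and the following property. For every $\varepsilon>0$ there is a decreasing sequence $B_n\in\mathcal F$ with $\bigcap_nB_n\subset N$ and $M(B_n)>1-\varepsilon$ for all $n$.*

*Proof.* Let
$$m(A)=\inf\Bigl\{\sum_{i=1}^\infty M(A_i):A_i\in\mathcal F,\ A\subset\bigcup_iA_i\Bigr\}.$$
This is an outer measure. Since $M$ is additive, every set in $\mathcal F$ is Carathéodory measurable, so $m$ is a finite measure on $\mathcal F$. Pulling back covers gives $m(\theta^{-1}A)\le m(A)$. The same inequality for $A^c$ shows that $m$ is invariant.

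The $u$-null invariant sets are closed under countable unions, so one of them, $N$, has maximal $m$-measure. Suppose $m(N^c)>0$. Then $A\mapsto m(A\setminus N)/m(N^c)$ is an invariant probability that vanishes on all $u$-null invariant sets. It therefore extends $u$, a contradiction.

Thus $m(N^c)=0$. Cover $N^c$ by sets $A_i$ with $\sum M(A_i)<\varepsilon$, and put $B_n=\Omega\setminus\bigcup_{i\le n}A_i$. ∎

**(b)⇒(c).** Take a charge $P$ and $\kappa<1$ with $P\le\mu+\kappa$. Fix a Banach limit and apply it to the sequence $P(\theta^{-n}A)$. This defines an invariant charge $M\le\mu+\kappa$.

If (c) fails, apply Lemma 1 with $\varepsilon<1-\kappa$. Continuity from above gives $\mu(B_n)\to0$. This contradicts $1-\varepsilon<M(B_n)\le\mu(B_n)+\kappa$.

**(c)⇒(a).** For $f\in L^1(Q)$, the invariant set $\{S_nf\to\int f\,dQ\}$ has $Q$-measure $1$ by Birkhoff's theorem. Hence it has capacity $1$ and its complement has capacity $0$. Taking $f=1_A$ also shows that $Q$ is unique.

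**(c)⇒(b).** Ergodicity is clear. Suppose $Q(Z)=0$. Then $Z^*=\limsup_n\theta^{-n}Z$ is invariant and $Q$-null. Invariance and continuity give
$$\mu(Z)\le\lim_n\mu\Bigl(\bigcup_{k\ge n}\theta^{-k}Z\Bigr)=\mu(Z^*)=0,$$
$$\mu(Z^c)\ge\lim_n\mu\Bigl(\bigcap_{k\ge n}\theta^{-k}Z^c\Bigr)=\mu(\Omega\setminus Z^*)=1.$$
If $\sum Q(A_n)<\infty$, apply this to $Z=\limsup A_n$. By continuity, $\mu(A_n)\to0$ and $\mu(A_n^c)\to1$. Passing to subsequences, we obtain
$$Q(A_n)\to0\quad\Longrightarrow\quad\mu(A_n)\to0\ \text{ and }\ \mu(A_n^c)\to1.\tag{2}$$
So there is $\delta>0$ such that $Q(A)>1-\delta$ implies $\mu(A)>1/2$. Thus $\gamma(\mu)\le\max(1-\delta,1/2)<1$.

**(a) implies ergodicity.** Let $B_1,B_2\in\mathcal I$ be disjoint, and let $B_3=(B_1\cup B_2)^c$. Apply (a) to the invariant function $\sum_ii\,1_{B_i}$. One of the $B_i$ has capacity $1$ and a complement of capacity $0$. In each of the three cases, $\mu(B_1)\in\{0,1\}$ and $\mu(B_1\cup B_2)=\mu(B_1)+\mu(B_2)$.

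The implication (a)⇒(c) and the last assertion of the theorem now follow from the next lemma.

**Lemma 2.** *If $\mu$ is continuous and ergodic and (c) fails, then for every $\varepsilon>0$ there is a set $A$ with $\mu(A)\le\varepsilon$ that satisfies (1).*

*Proof.* For bounded $f$, let $p(f)$ be the $u$-a.s. constant value of $\limsup S_nf$. The functional $p$ is sublinear, $p(f)\le\sup f$, and $p(\pm(f-f\circ\theta))=0$. By the Hahn–Banach theorem there is a linear functional below $p$. It defines an invariant charge $M$ with $M(A)\le p(1_A)$.

In particular, $M(N)=0$ for the set $N$ of Lemma 1. Removing $N$ from the sets in that lemma, we obtain for each $j\ge1$ a sequence $B_{j,n}\downarrow\emptyset$ with $p(1_{B_{j,n}})>1-1/j$. Hence there is $G_0\in\mathcal I$ with $\mu(G_0)=1$ on which
$$\limsup_LS_L1_{B_{j,n}}>1-1/j\qquad\text{for all }j,n.$$

Put $L_0=0$. We recursively choose sets $C_j$, integers $L_j$, and decreasing sets $G_j$ with $\mu(G_j)>1/2$. By continuity, we can take $C_j=B_{j,n}$ with $n$ so large that $\mu(C_1\cup\dots\cup C_j)<\varepsilon$ and
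$$G_j'=G_{j-1}\setminus\bigcup_{0\le t<L_{j-1}}\theta^{-t}C_j$$
has capacity greater than $1/2$. By continuity from below, we can then take $L_j>L_{j-1}$ so large that
$$G_j=\{x\in G_j':S_L1_{C_j}(x)>1-1/j\text{ for some }L\in(L_{j-1},L_j]\}$$
has capacity greater than $1/2$. Define
$$A=\bigcup_{j\text{ odd}}\Bigl(C_j\setminus\bigcup_{i>j}C_i\Bigr).\tag{3}$$
Then $\mu(A)\le\varepsilon$ and $\mu(\bigcap_jG_j)\ge1/2$.

Let $x\in\bigcap_iG_i$ and $t<L_j$. The point $\theta^tx$ lies in no $C_i$ with $i>j$. So if it lies in $C_j$, then it lies in $A$ exactly when $j$ is odd. Consequently, for some $L\in(L_{j-1},L_j]$, we have $S_L1_A(x)>1-1/j$ if $j$ is odd and $S_L1_A(x)<1/j$ if $j$ is even.

The invariant set on which both equalities in (1) hold thus has positive capacity. Ergodicity finishes the proof. ∎

For subadditive capacities the criterion has a combinatorial form. A capacity is *uniformly exhaustive* if for each $\varepsilon>0$ there is a bound on the size of disjoint families of sets of capacity at least $\varepsilon$.

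**Corollary 3.** *A continuous subadditive invariant capacity satisfies (a) if and only if it is ergodic and uniformly exhaustive.*

*Proof.* Necessity follows from (2). Conversely, the Kalton–Roberts theorem [KR] states that a uniformly exhaustive subadditive capacity admits a charge $P$ such that $\mu(A_n)\to0$ if and only if $P(A_n)\to0$. Choose $\delta>0$ such that $\mu(A)<\delta$ implies $P(A)<1/2$. Then $\gamma(\mu)\le\max(1/2,1-\delta)<1$. ∎

## 3. Proof of Theorem B

A *submeasure* is a nonnegative, monotone, subadditive set function that vanishes on $\emptyset$. It is *exhaustive* if it tends to $0$ along every disjoint sequence.

Talagrand [T], using ideas of Roberts and Farah, constructed an exhaustive submeasure that is not equivalent to a measure; see also [F, §394]. We need one that is also invariant and ergodic under a single transformation. To obtain invariance, we allow the digits forbidden in his construction to depend on the earlier digits. Lemmas 4–8 adapt the arguments of [T] to this version. Ergodicity comes from a zero–one law, Lemma 10.

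### 3.1. The construction

Let
$$T_n=\{0,\dots,2^{n+1}-1\},\qquad X=\prod_{n\ge0}T_n,\qquad X_m=\prod_{n<m}T_n,\qquad q_m=|X_m|.$$
The map $x\mapsto\sum x_nq_n$ identifies $X$ with the $2$-adic integers.

All intervals are intervals of nonnegative integers. For an interval $J$, let $\mathcal B(J)$ be the algebra of clopen sets that depend only on the coordinates in $J$. For $a\in X_m$ and $E\subset X$, define the *section*
$$E^a=\{x\in X:(a,x_m,x_{m+1},\dots)\in E\}.$$

Let $\Gamma$ be the group of bijections $g$ of $X$ such that, for every $n$, the points $gx,gy$ agree on $[0,n)$ if and only if $x,y$ do. Then $\theta\in\Gamma$. Each $g\in\Gamma$ induces a permutation of $X_m$, and
$$(gE)^{ga}=h(E^a)\quad\text{for some }h\in\Gamma.\tag{4}$$
Indeed, let $hx$ agree with $x$ on $[0,m)$ and with $g(a,x_m,x_{m+1},\dots)$ on $[m,\infty)$.

For $k\ge1$ put
$$\alpha_k=2^{-k-2},\qquad N_k=2^{\,k+11+(k+4)/\alpha_k}.$$

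Suppose a family $\mathcal L_k$ of clopen sets is given. A *$k$-hole* is a pair $(J,H)$, where $J=[m,n)$ is finite and nonempty and $H\in\mathcal B[0,n)$, such that at least one of the following holds:

1. $n=m+1$, and $H^a\neq\emptyset$ for all $a\in X_m$;
2. $H^a\in\mathcal L_k$ for all $a\in X_m$.

A *pattern* $\pi$ consists of a *level* $k$ and a set of $k$-holes with pairwise disjoint intervals, whose number $r(\pi)$ satisfies $1\le r(\pi)\le N_k$. Its set and its weight are
$$Z(\pi)=X\setminus\bigcup_{(J,H)\in\pi}H,\qquad w(\pi)=2^{-k}\bigl(N_k/r(\pi)\bigr)^{\alpha_k}.$$
A finite family $F$ of patterns *covers* $E$ if $E\subset\bigcup_{\pi\in F}Z(\pi)$. We write $w(F)=\sum_{\pi\in F}w(\pi)$.

The following facts hold for any choice of the families $\mathcal L_k$.

**(P1)** A pattern of level $k$ has weight at least $2^{-k}$. If its weight is at most $16$, it has at least $2^{k+11}$ holes. Hence, for each $n$, the patterns of weight at most $16$ with intervals in $[0,n)$ belong to a finite list that does not depend on the families $\mathcal L_k$.

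**(P2)** Keeping a fraction at least $\rho$ of the holes enlarges $Z(\pi)$ and multiplies the weight by at most $\rho^{-\alpha_k}$. For $\rho=1/4$ this factor is less than $5/4$.

**(P3)** Suppose the intervals of $\pi$ lie in $[m,\infty)$, and let $a\in X_m$. Replacing each $H$ by $H^a$ gives a pattern $\pi^a$ with the same level and weight, and $Z(\pi^a)=Z(\pi)^a$. This is because every section of $H^a$ at the left endpoint of $J$ is also such a section of $H$.

Fix $p\ge1$. We define the objects of *stage $p$* by downward recursion on $k$. For clopen $E$ and $1\le k\le p+1$, let $\varphi_k^p(E)$ be the infimum of the weights of covers of $E$ by patterns with levels in $[k,p]$. Thus $\varphi^p_{p+1}(E)=\infty$ for $E\neq\emptyset$. For $k\le p$, the $k$-holes are defined using
$$\mathcal L_k^p=\{E\text{ clopen}:\varphi^p_{k+1}(E)>1\}.$$
By (4) and downward induction, $\Gamma$ preserves $\mathcal L^p_k$, the set of $k$-holes, and $\varphi_k^p$.

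### 3.2. The whole space is not small

**Lemma 4.** $\varphi_1^p(X)\ge8$.

*Proof.* Put $c_1=8$ and $c_{k+1}=2^{\alpha_k}c_k$, so that $c_k<16$ for all $k$. We prove $\varphi_k^p(X)\ge c_k$ by downward induction. The case $k=p+1$ is trivial.

Assume the bound for $k+1$. Suppose that $F$ covers $X$, has levels in $[k,p]$, and satisfies $w(F)<c_k$. Let $s$ be the number of patterns of level $k$ in $F$, and let $F'$ consist of the other patterns. The induction hypothesis gives $s\ge1$. By (P1), $s\le2^{k+4}$, and every pattern in $F$ has at least $128s$ holes.

*Step 1: choosing one hole from each pattern of level $k$.* We can select $128$ holes from each of these $s$ patterns so that all the selected intervals are disjoint. To do so, take the pattern whose $128$th interval from the left ends first, and select its first $128$ holes. Discard the first $128$ holes of the other patterns, and repeat with those patterns.

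Divide the selected holes into $128$ groups, each containing one hole from each of the $s$ patterns. Say that $\pi\in F'$ is *concentrated* on a group if at least $r(\pi)/4$ of its intervals are contained in intervals of that group. Each $\pi$ is concentrated on at most four groups. So for some group, the family $F_1$ of patterns concentrated on it satisfies
$$w(F_1)\le4\cdot16/128=1/2.$$
Write this group as $(J_l,H_l)$, $1\le l\le s$, with $J_l=[m_l,n_l)$. Put $F_2=F'\setminus F_1$.

*Step 2: avoiding $F_1$ and the patterns of level $k$.* Assign each $\pi\in F_1$ to an index $l$ such that at least $r(\pi)/(4s)$ of its intervals lie in $J_l$. Let $\pi'$ consist of the corresponding holes. Since $(4s)^{\alpha_k}\le2^{(k+6)\alpha_k}\le2$, the patterns $\pi'$ have total weight at most $1$.

We claim that for each $l$ and each $a\in X_{m_l}$ there is a word $z_l(a)\in\prod_{i\in J_l}T_i$ with the following property. Every point beginning with $(a,z_l(a))$ lies in $H_l$, and lies outside $Z(\pi)$ for every $\pi$ assigned to $l$.

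If $|J_l|=1$, then no pattern is assigned to $l$, because $r(\pi)/(4s)>1$. The claim then follows from $H_l^a\ne\emptyset$. Otherwise $\varphi^p_{k+1}(H_l^a)>1$, so the patterns $(\pi')^a$ with $\pi$ assigned to $l$ do not cover $H_l^a$. The sets $H_l^a$ and $Z((\pi')^a)$ belong to $\mathcal B(J_l)$, so the claim follows in this case too.

Define $\Xi:X\to X$ by constructing $y=\Xi x$ from left to right:
$$y_i=x_i\quad\text{for }i\notin\bigcup_lJ_l,\qquad y|_{J_l}=z_l(y|_{[0,m_l)}).$$
The range of $\Xi$ misses $Z(\pi)$ for every $\pi\in F\setminus F_2$. Hence the sets $\Xi^{-1}Z(\pi)$, $\pi\in F_2$, cover $X$.

*Step 3: pulling back $F_2$.* Let $\pi\in F_2$. Fewer than $r(\pi)/4$ of its intervals are contained in some $J_l$. At most $2s\le r(\pi)/4$ of them meet some $J_l$ without being contained in it. So at least half of them are disjoint from all the $J_l$.

Let $([m,n),H)$ be a hole of $\pi$ with such an interval. The first $i$ coordinates of $\Xi x$ depend only on the first $i$ coordinates of $x$, and $\Xi$ does not change the coordinates in $[m,n)$. Therefore $\Xi^{-1}H\in\mathcal B[0,n)$, and for each $a\in X_m$ there is $a'\in X_m$ with $(\Xi^{-1}H)^a=H^{a'}$. Thus $([m,n),\Xi^{-1}H)$ is a hole of the same level.

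These holes form a pattern of weight at most $2^{\alpha_k}w(\pi)$ whose set contains $\Xi^{-1}Z(\pi)$. It follows that
$$\varphi^p_{k+1}(X)\le2^{\alpha_k}w(F_2)<c_{k+1},$$
a contradiction. ∎

### 3.3. Passing to the limit

There are countably many clopen sets. We may therefore restrict $p$ to a subsequence along which, for every $k$ and $E$, the truth value of "$E\in\mathcal L_k^p$" is eventually constant. Let $\mathcal L_k$ be the limiting family. From now on, holes and patterns refer to these families unless a stage is mentioned.

Being a pattern involves only finitely many membership conditions. So every pattern is a stage-$p$ pattern for all large $p$. Conversely, anything that is a stage-$p$ pattern for infinitely many $p$ is a pattern.

For clopen $E$, let $\varphi_k(E)$ be the infimum of the weights of covers of $E$ by patterns of level at least $k$. Put $\varphi=\varphi_1$. These are $\Gamma$-invariant submeasures. They are finite, because the two patterns with the single hole $([0,1),\{x_0=i\})$, $i=0,1$, cover $X$. By the definition and Lemma 4,
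$$\varphi\le\varphi_k,\qquad\varphi(X)\ge8.\tag{5}$$

For an interval $I$, let $\pi|_I$ consist of the holes of $\pi$ whose intervals lie in $I$. Call $\pi$ *heavy on $I$* if there are at least $r(\pi)/4$ such holes.

**Lemma 5.** *The following holds at each stage and in the limit. Suppose that $F$ covers $E\in\mathcal B[m,n)$ and $w(F)\le6$. Then there is $a\in X_m$ such that $E$ is covered by*
$$\{(\pi|_{[m,n)})^a:\pi\in F\text{ is heavy on }[m,n)\}.$$
*This family has weight at most $\frac54w(F)$.*

*Proof.* All but at most two intervals of a pattern lie in one of $[0,m)$, $[m,n)$, $[n,\infty)$. Every $\pi\in F$ has $r(\pi)\ge8$, so it is heavy on at least one of these three intervals. Let $F_-,F_0,F_+$ be the corresponding families of restrictions. Each has weight at most $\frac54w(F)<8$.

Since $F_-$ does not cover $X$, there is $a\in X_m$ such that $F_-$ covers no point beginning with $a$. Suppose that some $x\in E$ is not covered by the $a$-sections of $F_0$. Put $b=(a,x|_{[m,n)})\in X_n$.

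The $b$-sections of $F_+$ do not cover $X$, so some point $y$ beginning with $b$ is not covered by $F_+$. This point lies in $E$ and is covered by none of $F_-,F_0,F_+$. By (P2) it is not covered by $F$, a contradiction. ∎

**Lemma 6.** *If $E$ is clopen and $\varphi_{k+1}(E)>2$, then $E\in\mathcal L_k$.*

*Proof.* Suppose $E\in\mathcal B[0,n)$ and $E\notin\mathcal L_k$. For all large $p$, the set $E$ has a stage-$p$ cover with levels greater than $k$ and weight at most $3/2$. By Lemma 5 it has such a cover with intervals in $[0,n)$ and weight at most $15/8$. By (P1), the same cover occurs for infinitely many $p$. Hence $\varphi_{k+1}(E)\le15/8$. ∎

### 3.4. Exhaustivity

**Lemma 7.** *Let $E_i\in\mathcal B[m,\infty)$ satisfy $\varphi_k(E_1\cup\dots\cup E_j)\le2$ for all $j$. For every $\eta>0$ there is $C\in\mathcal B[m,\infty)$ with $\varphi_k(C)\le5$ and $\varphi_k(E_i\setminus C)\le\eta$ for all $i$.*

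*Proof.* All patterns in this proof have level at least $k$. Start with a cover of $E_1\cup\dots\cup E_j$ of weight at most $3$ and apply Lemma 5. We get a cover $F_j$ of weight at most $15/4$ in which every hole $(J,H)$ has $H\in\mathcal B[m,\infty)$.

For $\pi\in F_j$, let $n(\pi)$ be the least $n$ such that $\pi$ is heavy on $[0,n)$. Put
$$F_{j,n}=\{\pi|_{[0,n)}:\pi\in F_j,\ n(\pi)=n\}.$$
Then $\sum_nw(F_{j,n})\le75/16<5$. If $i\le j$ and $E_i\in\mathcal B[0,d)$, then Lemma 5 for the interval $[0,d)$, together with (P2), shows that $\bigcup_{n\le d}F_{j,n}$ covers $E_i$.

By (P1), for each $n$ there are finitely many possibilities for $F_{j,n}$. Along a subsequence of $j$, each $F_{j,n}$ is therefore eventually equal to some family $F^*_n$. We have $\sum_nw(F_n^*)\le5$, and each $E_i$ is covered by a finite union of the families $F_n^*$.

Choose $n_0$ with $\sum_{n>n_0}w(F_n^*)\le\eta$. Let $C$ be the union of the sets $Z(\pi)$ over $\pi\in F_n^*$, $n\le n_0$. ∎

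**Lemma 8.** *The submeasure $\varphi$ is exhaustive.*

*Proof.* Let $(E_i)$ be disjoint clopen sets, and fix $k$ and $\eta>0$. We claim that for every $m$ there is a $k$-hole $([m,n),H)$ with
$$\limsup_i\varphi(E_i\cap H)\le\eta.$$

For each $a\in X_m$, the sets $E_i^a$ are disjoint. If $\varphi_{k+1}(E_1^a\cup\dots\cup E_j^a)>2$ for some $j$, let $D_a$ be this union. Otherwise apply Lemma 7 to the sets $E_i^a$, with $\varphi_{k+1}$ and $\eta/q_m$, and let $D_a=X\setminus C$. In the second case $\varphi_{k+1}(D_a)\ge3$ by (5).

In both cases $D_a\in\mathcal B[m,\infty)$ and $\limsup_i\varphi(E_i^a\cap D_a)\le\eta/q_m$. Also $D_a\in\mathcal L_k$ by Lemma 6.

Let $H$ be the clopen set with $H^a=D_a$ for all $a\in X_m$, and choose $n>m$ with $H\in\mathcal B[0,n)$. The claim follows from $E_i\cap H\subset\bigcup_a(E_i^a\cap D_a)$.

Apply the claim $N_k$ times on successive intervals. The resulting holes form a pattern of weight $2^{-k}$, so
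$$\limsup_i\varphi(E_i)\le2^{-k}+N_k\eta.$$
Let $\eta\to0$ and then $k\to\infty$. ∎

### 3.5. Extension to the Borel sets

We use the standard extension of an exhaustive submeasure. For open $U$, let $\nu(U)$ be the supremum of $\varphi(E)$ over clopen $E\subset U$. For arbitrary $A$, let $\nu(A)$ be the infimum of $\nu(U)$ over open $U\supset A$.

**Lemma 9.** *The set function $\nu$ extends $\varphi$, is $\Gamma$-invariant and countably subadditive, and is continuous on the Borel sets. If $A\in\sigma(\mathcal B[m,\infty))$ and $\eta>0$, there is $E\in\mathcal B[m,\infty)$ with $\nu(A\triangle E)<\eta$.*

*Proof.* The first two properties are immediate. By compactness, a clopen subset of a union of open sets $U_i$ is a finite union of clopen sets $E_i\subset U_i$. This gives countable subadditivity for open sets, and hence for all sets.

Let $\mathcal M$ be the algebra of sets $A$ with $\inf_{E\text{ clopen}}\nu(A\triangle E)=0$. Given disjoint $A_i\in\mathcal M$, choose clopen sets $E_i$ with $\sum_i\nu(A_i\triangle E_i)<\eta$. Then
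$$\nu(A_i)\le\varphi\Bigl(E_i\setminus\bigcup_{j<i}E_j\Bigr)+\eta.$$
By Lemma 8, $\nu$ is exhaustive on $\mathcal M$.

Now let $A_i\in\mathcal M$ increase to $A$. Exhaustivity implies $\sup_{j>i}\nu(A_j\setminus A_i)\to0$. Choose a subsequence whose successive differences have summable submeasures. Countable subadditivity then gives $\nu(A\setminus A_i)\to0$.

Hence $\mathcal M$ is a $\sigma$-algebra, and it contains the Borel sets. Taking complements, we see that $\nu(A\triangle A_i)\to0$ for every monotone sequence $A_i\to A$ in $\mathcal M$. This proves continuity. The last assertion follows from the monotone class theorem. ∎

### 3.6. A zero–one law

**Lemma 10.** *Let $A$ be a Borel set that is invariant under changes of finitely many coordinates. Then $\nu(A)=0$ or $\nu(A^c)=0$.*

*Proof.* Since $\nu(X)\ge8$, we may assume that $\nu(A)\ge4$. Fix $k$ and $0<\eta<1$.

For every $m$ we have $A\in\sigma(\mathcal B[m,\infty))$, because $A=A^a$ for $a\in X_m$. By Lemma 9 we can successively choose integers $m_1<m_2<\cdots$ and sets $H_l\in\mathcal B[m_l,m_{l+1})$ with
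$$\nu(A\triangle H_l)<\eta\qquad(1\le l\le N_k).$$
Then $\varphi_{k+1}(H_l)\ge\varphi(H_l)>3$, so $H_l\in\mathcal L_k$ by Lemma 6. Every section of $H_l$ at $m_l$ equals $H_l$. Hence the pairs $([m_l,m_{l+1}),H_l)$ form a pattern $\pi$ of level $k$ and weight $2^{-k}$. Since
$$A^c\subset Z(\pi)\cup\bigcup_l(H_l\setminus A),$$
we get $\nu(A^c)\le2^{-k}+N_k\eta$. Let $\eta\to0$ and then $k\to\infty$. ∎

### 3.7. End of the proof

Let $\mu=\min(1,\nu)$ on the Borel sets. This is a continuous, countably subadditive, $\theta$-invariant capacity. Two points that differ in finitely many coordinates differ by an integer, so they lie on the same $\theta$-orbit. By Lemma 10, $\mu$ is ergodic.

Consider
$$Z_k=\{x:x_n\neq0\text{ for }k\le n<k+N_k\}.$$
This is the set of a pattern of level $k$ with $N_k$ holes of the first kind. Hence $\mu(Z_k)\le2^{-k}$. On the other hand, any $q_n$ consecutive points of an orbit visit each cylinder of length $n$ exactly once. So for $L=q_{k+N_k}$ we have, at every point,
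$$S_L1_{Z_k}=\prod_{n=k}^{k+N_k-1}(1-2^{-n-1})\ge1-2^{-k}.\tag{6}$$

Put $L_0=1$. Recursively choose strictly increasing $k_j$ with $L_{j-1}2^{-k_j}\le2^{-j}$, and put $C_j=Z_{k_j}$ and $L_j=q_{k_j+N_{k_j}}$. The set $\bigcup_{0\le t<L_{j-1}}\theta^{-t}C_j$ has capacity at most $2^{-j}$. By countable subadditivity, almost every $x$ lies in only finitely many of these sets.

For such an $x$ and all large $j$, none of the points $\theta^tx$ with $0\le t<L_j$ lies in $\bigcup_{i>j}C_i$. Define $A$ by (3). By (6), for large $j$,
$$S_{L_j}1_A(x)\ge1-2^{-j}\quad(j\text{ odd}),\qquad S_{L_j}1_A(x)\le2^{-j}\quad(j\text{ even}).$$
This gives the two almost sure limits in Theorem B. By continuity from above they are also limits in capacity, so $S_n1_A$ has no limit in capacity. Finally, $\gamma(\mu)=1$ by Theorem A. ∎

## 4. Proof of Theorem C

**Lemma 11.** *Let $\lambda$ be a continuous $\{0,1\}$-valued Borel capacity on the Cantor space. Every compact set of capacity $1$ contains a finite set of capacity $1$.*

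*Proof.* Enumerate the clopen sets, and remove each in turn from the compact set whenever what remains has capacity $1$. By continuity from above, the resulting compact set $F$ has capacity $1$. By construction, every proper compact subset of $F$ has capacity $0$.

Suppose $F$ is infinite. Choose an accumulation point $x\in F$ and clopen sets $U_j\downarrow\{x\}$. The sets $(F\setminus U_j)\cup\{x\}$ are proper compact subsets of $F$, and they increase to $F$. This contradicts continuity from below. ∎

The negligible sets form a proper ideal $\mathcal N$ of $\mathcal I$. We claim that the Boolean algebra $\mathcal I/\mathcal N$ is finite. If it is not, there are disjoint non-negligible sets $E_n\in\mathcal I$, $n\ge1$. Choose $B_n\in\mathcal I$ with $\mu(B_n)=0$ and $\mu(B_n\cup E_n)=1$.

The indicators of all the sets $B_n$ and $E_n$ define an $\mathcal I$-measurable map $\Phi$ into the Cantor space. Let $\lambda=\mu\circ\Phi^{-1}$. There are clopen sets $B_n'$ and pairwise disjoint clopen sets $E_n'$ whose preimages are $B_n$ and $E_n$. Lemma 11 gives finite sets $F_n\subset B_n'\cup E_n'$ with
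$$\lambda(F_n)=1,\qquad\lambda(F_n\setminus E_n')=0.$$

Since $\bigcup_nF_n$ is countable, the indicators of the $F_n$ converge pointwise along a subsequence to the indicator of a countable set $F$. The sets $E_n'$ are disjoint, so $F_n\setminus E_n'$ converges to $F$ along the same subsequence. A continuous capacity respects pointwise convergence of sets, as one sees by comparing with tail unions and tail intersections. Hence $\lambda(F)$ equals both $1$ and $0$. This contradiction proves the claim.

Let $\Omega_1,\dots,\Omega_r$ be an invariant partition representing the atoms of $\mathcal I/\mathcal N$. Choose $W_i\in\mathcal I$ with $\mu(W_i)=0$ and $\mu(W_i\cup\Omega_i)=1$. Each $\mu_i$ is then a continuous invariant capacity.

For $B\in\mathcal I$, exactly one of $\Omega_i\cap B$ and $\Omega_i\setminus B$ is negligible. We have $\mu_i(B)=0$ in the first case and $\mu_i(B)=1$ in the second. So $\mu_i$ is ergodic, and $B$ is negligible if and only if $\mu_i(B)=0$ for all $i$. The remaining assertions follow by applying Theorem A to each $\mu_i$. ∎

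## 5. Proof of Theorem D

The proofs that (c) implies (a), and that (a) implies ergodicity, did not use continuity. Suppose that $V$ is ergodic and (c) fails. Since $V$ is countably subadditive, $V|_{\mathcal I}$ is a countably additive probability.

Take a probability $P\le V$, and let $M(A)$ be a fixed Banach limit of $P(\theta^{-n}A)$. Then $M$ is an invariant charge and $M\le V$. Moreover, $M$ vanishes on the null sets of the probability
$$\lambda=\sum_{n\ge0}2^{-n-1}P\circ\theta^{-n}.$$

The set $N$ of Lemma 1 satisfies $M(N)\le V(N)=0$. Removing it from the sets in that lemma, we can choose $C_j$ with $M(C_j)>1-1/j$ and $\lambda(C_j)<2^{-j}$. The set $Z=\limsup C_j$ is $\lambda$-null, and hence $M$-null. Therefore
$$A_n=\Bigl(\bigcup_{j\ge n}C_j\Bigr)\setminus Z$$
decreases to $\emptyset$, while $V(A_n)\ge M(A_n)=1$ for all $n$. This contradicts the hypothesis. ∎

The hypothesis of Theorem D cannot simply be omitted. On $\mathbb Z$ with $\theta x=x+1$, the supremum of all point masses is invariant and ergodic and has $\gamma=0$. It fails (a) for the indicator of any subset of $\mathbb N$ that has no density. The same example shows that continuity from below is not enough in Theorem A.
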